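\documentclass{amsart}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{say}[thm]{}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{remark}
\newtheorem{outline}[thm]{Outline of the proof}

\newcommand{\C}{{\mathbb C}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\bfa}{{\bf a}}
\newcommand{\bfn}{{\bf n}}

\begin{document}

\title{Einstein Metrics on Spheres: an Elementary Estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Boyer, Galicki and Koll\'ar \cite{BGK} found large numbers of Einstein
metrics on odd-dimensional spheres, among them the first such metrics on
exotic spheres. All of these come from one existence theorem for
K\"ahler-Einstein metrics on orbifolds. This paper gives a short proof of
that theorem.

Let $m\geq 3$ and let $\bfa=(a_1,\dots,a_m)$ be positive integers. Grade
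$\C[z_1,\dots,z_m]$ by $\deg z_i=1/a_i$. The words \emph{homogeneous} and
\emph{degree} refer to this grading unless we say otherwise. Let $F$ be
homogeneous of degree $1$, with no critical point outside the origin. The
basic example is the Brieskorn--Pham polynomial $\sum z_i^{a_i}$. The
grading defines a $\C^*$-action on $Y:=(F=0)$, and we set
$$
X:=(Y\setminus\{0\})/\C^*,\qquad L:=Y\cap S^{2m-1},\qquad
b_i:=\gcd\bigl(a_i,\lcm(a_j:j\neq i)\bigr).
$$

\begin{thm}\label{main}
Assume that
$$
1<\sum_{i=1}^m\frac1{a_i}<
1+\frac{m-1}{m-2}\min_{i\neq j}\Bigl\{\frac1{a_i},\frac1{b_ib_j}\Bigr\}.
$$
Then the orbifold $X$ is Fano and carries a K\"ahler-Einstein metric, and
the link $L$ carries a Sasakian-Einstein metric.
\end{thm}

This is \cite[Thms.~34 and 39.1]{BGK}, with one hypothesis removed. There
the intersections of $Y$ with all coordinate subspaces must also be smooth
outside the origin, which is called condition (GC).

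The argument of \cite{BGK} combines the multiplicity estimate of Johnson
and Koll\'ar \cite{JK} with inversion of adjunction, applied inductively
along the coordinate strata. We need neither tool, and there is no
induction. This also closes a gap in that argument; see Remark~\ref{gap}.

For the polynomial $\sum z_i^{a_i}$ itself the optimal upper bound is now
known to be $1+(m-1)\min_i\{1/a_i\}$. Ghigi and Koll\'ar \cite{GK} obtained
this bound for pairwise relatively prime exponents, and Liu, Sano and Tasin
\cite{LST} in general. The proof in \cite{LST} rests on the K-stability of
hyperplane arrangements, on its behavior under finite covers, and on the
Yau--Tian--Donaldson correspondence. Both proofs use a Galois cover that an
arbitrary $F$ does not have. Sano and Tasin \cite{ST1, ST2} treat other
classes of weighted hypersurfaces. No K-stability theory is used here.

\begin{outline}
As in \cite{BGK}, the criterion of Tian, Nadel and Demailly--Koll\'ar reduces
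the theorem to an upper bound for the order of vanishing $v(g)$ of a
homogeneous polynomial $g$ along a divisor over $Y\setminus\{0\}$. We compare
$v(g)$ with the smallest order $v_0(g)$ of a term of the Taylor series of
$g$.

First we bound $v(g)-v_0(g)$. The function $g$ divides its norm, which is a
polynomial of known degree in the local coordinates, and each monomial of
the norm can be extracted by differentiating. Then we bound $v_0(g)$, by
exhibiting one term of the Taylor series. The sum of the two bounds is the
required estimate.

The variables $x_i$ of \S\ref{prelim} are those of \cite[Lem.~35]{BGK}, and
the coordinate change made there also appears in \cite{ST2}. Estimating
singularities after a finite projection is a method of Pukhlikov and
Cheltsov--Park \cite{Puk, CP}. The comparison with a monomial valuation is
in the spirit of Varchenko's use of Newton polyhedra \cite{Var}.
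\end{outline}

\section{K\"ahler-Einstein metrics on orbifolds}

Our only analytic input is the one used in \cite{BGK}.

\begin{thm}[{\cite{Tia, Nad}, \cite[\S 6]{DK}}]\label{criterion}
Let $X$ be a Fano orbifold of dimension $n$. Suppose that for some
$\gamma>\frac n{n+1}$, for all $s\geq1$ and all nonzero sections $\tau$ of
$K_{X^{orb}}^{-s}$, the function $|\tau|^{-\gamma/s}$ is locally $L^2$ on the
orbifold charts. Then $X$ has a K\"ahler-Einstein metric.
\end{thm}

\begin{say}[The hypersurface case]\label{hypsf}
Put
$$
I:=\sum_i\frac1{a_i}-1\qquad\text{and}\qquad
M:=\max_{i\neq j}\{a_i,\ b_ib_j\}.
$$
The hypothesis of Theorem~\ref{main} reads $0<IM<\frac{m-1}{m-2}$.

The variety $Y$ is normal, and the residue of $dz_1\wedge\dots\wedge dz_m/F$
is a generator of $K_{Y\setminus\{0\}}$ of degree $I$. So $X$ is Fano when
$I>0$, and the sections of $K_{X^{orb}}^{-s}$ are the homogeneous polynomials
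of degree $sI$, taken modulo $F$. Locally $Y\setminus\{0\}$ is the product of
an orbifold chart and a disc in an orbit. Hence the $L^2$ condition can be
tested on $Y\setminus\{0\}$.

Finally, a K\"ahler-Einstein metric on the Fano orbifold $X$ lifts, after
scaling, to a Sasakian-Einstein metric on $L$ \cite{Kob, BG}.
\end{say}

\section{Orders of vanishing}

\begin{say}[Two valuations]\label{vals}
Let $\pi:U'\to U$ be a proper birational morphism of smooth varieties and
$E\subset U'$ a prime divisor. Write $v$ for the order of vanishing along
$E$, and set $A:=1+v(\text{Jacobian of }\pi)$. By resolution of singularities
and change of variables, $|g|^{-c}$ is locally $L^2$ on $U$ if and only if
$c\,v(g)<A$ for all such $E$; see \cite[\S 3]{Kol}.

Fix $E$ and a point $y\in\pi(E)$. Let $z_l$ be regular functions, with values
$y_l$ at $y$, such that the $z_l-y_l$ are local coordinates at $y$. Put
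$$
\omega_l:=v(z_l),\qquad \omega:=\sum_l\omega_l.
$$
Note that $\omega_l=0$ if $y_l\neq0$. For a nonzero germ $f$ at $y$, let
$v_0(f)$ be the minimum of $\sum n_l\omega_l$ over the monomials
$\prod(z_l-y_l)^{n_l}$ that occur in its Taylor series. Then
$$
v_0(fg)=v_0(f)+v_0(g)\qquad\text{and}\qquad v(f)\geq v_0(f).
$$
If $H$ is a polynomial in the $z_l$, then $v_0(H)$ is the smallest value of
$v$ on the monomials of $H$.
\end{say}

\begin{lem}\label{diff}
We have $A\geq\omega$. Let $d_l$ be positive integers and $H\neq0$ a
polynomial of ordinary degree $D$ in the variables $x_l=z_l^{d_l}$. If $g$
divides $H$ in the local ring at $y$, then
$$
v(g)\leq v_0(g)+D(A-\omega).
$$
\end{lem}

\begin{proof}
Let $t$ be an equation of $E$ at its general point. For every rational
function $f\neq0$, the form $df/f-v(f)\,dt/t$ is regular there. So a wedge
product of forms $df/f$ has at most a simple pole along $E$. The form
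$\Omega:=\bigwedge_l dx_l/x_l$ has order $A-1-\omega$ along $E$, whence
$A\geq\omega$. Put $\theta_l:=x_l\,\partial/\partial x_l$. Replacing the
factor $dx_l/x_l$ of $\Omega$ by $df/f$ gives $(\theta_lf/f)\,\Omega$. Hence
\begin{equation}\label{loss}
v(\theta_lf)\geq v(f)-(A-\omega).
\end{equation}

Let $x^\bfn$ be a monomial of $H$, and put $|\bfn|=\sum n_l$. The operator
$$
\binom{D-\sum_l\theta_l}{D-|\bfn|}\prod_l\binom{\theta_l}{n_l}
$$
fixes $x^\bfn$ and kills every other monomial of ordinary degree at most $D$.
It is a product of $D$ affine-linear expressions in the $\theta_l$. Applying
it to $H$ and using (\ref{loss}), we get $v(x^\bfn)\geq v(H)-D(A-\omega)$.
Take the minimum over the monomials of $H$ to obtain
$v(H)-v_0(H)\leq D(A-\omega)$. Since $v-v_0$ is additive on products and
nonnegative on $H/g$, the same bound holds for $g$.
\end{proof}

\section{Brieskorn--Pham singularities}

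\begin{say}[Preparation of the equation]\label{prelim}
We may assume that every $z_k^{a_k}$ occurs in $F$. Indeed, suppose that one
is missing. Since the $k$th axis is not critical, $F$ contains a monomial
$z_lz_k^s$ with $l\neq k$, and $a_k/a_l=a_k-s$ is an integer. For small
$\lambda\neq0$, the substitution $z_l\mapsto z_l+\lambda z_k^{a_k/a_l}$
creates the missing term and does not change $F$ on the other axes. In
particular, every point of $Y\setminus\{0\}$ now has at least two nonzero
coordinates.

Set $d_l:=a_l/b_l$ and $x_l:=z_l^{d_l}$, so that $\deg x_l=1/b_l$. If
$\sum n_l/a_l$ is an integer, then multiplying it by $\lcm(a_j:j\neq i)$
shows that $d_i$ divides $n_i$. Thus every homogeneous polynomial of integral
degree is a polynomial in the $x_l$. This applies to $F$, which is therefore,
up to a constant, monic of degree $b_k$ in each $x_k$. Moreover,
\begin{equation}\label{partial}
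\partial F/\partial z_l=0\quad\text{along }(z_l=0)\quad\text{if }d_l>1.
\end{equation}
For a set of indices $T$, let $F_T$ be obtained from $F$ by setting $z_l=0$
for $l\in T$.
\end{say}

\begin{lem}\label{norm}
Assume that $|T|\leq m-3$, that $d_l>1$ for all $l\in T$, and that
$k\notin T$. Let $g\in\C[x_l:l\notin T]$ be nonzero and homogeneous of degree
$e$, with $x_k$-degree less than $b_k$. Then $g$ divides, modulo $F_T$, a
nonzero homogeneous polynomial $H\in\C[x_l:l\notin T,\ l\neq k]$ of degree
$b_ke$.
\end{lem}

\begin{proof}
By (\ref{partial}), $F_T$ has no critical point outside the origin in the
variables $z_l$, $l\notin T$. There are at least three of these, so $F_T$ is
irreducible. Hence $\C[x_l:l\notin T]/(F_T)$ is a domain, free of rank $b_k$
over $\C[x_l:l\notin T,\ l\neq k]$. Take for $H$ the norm of $g$.
\end{proof}

\begin{prop}\label{estimate}
Assume that $m\geq4$ and $I>0$. Let $g$ be homogeneous of degree $e$ and not
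identically zero on $Y$. If $c>0$ and $ceM<1$, then $|g|^{-c}$ is locally
$L^2$ on $Y\setminus\{0\}$.
\end{prop}

\begin{proof}
Take $E$, $v$, $A$ and $y$ as in \S\ref{vals}, with $U=Y\setminus\{0\}$, and
put $\omega_l=v(z_l)$. It is enough to show that $v(g)\leq eMA$. Passing to
a power of $g$, we may assume that $g$ is a polynomial in the $x_l$.

\emph{Coordinates.} Let $S:=\{l: y_l=0,\ d_l>1\}$. Then $|S|\leq m-2$, and
$\partial F/\partial z_l$ vanishes at $y$ for $l\in S$. We choose an index
$k\notin S$ and a subset $T\subset S$ as follows.
\begin{enumerate}
\item[(a)] If $|S|\leq m-3$, put $T=S$ and take any $k$ with
$\partial F/\partial z_k(y)\neq0$.
\item[(b)] If $|S|=m-2$, call the other two indices $j,k$, with
$b_k\leq b_j$. Here $y_jy_k\neq0$, so by Euler's relation neither
$\partial F/\partial z_j$ nor $\partial F/\partial z_k$ vanishes at $y$.
Pick $i\in S$ with $a_i\omega_i$ minimal and put $T=S\setminus\{i\}$.
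\end{enumerate}
In both cases the $z_l-y_l$ with $l\neq k$ are local coordinates on $Y$ at
$y$. We use them to define $v_0$ and $\omega=\sum_{l\neq k}\omega_l$.
Replacing $g$ by its remainder modulo $F$, we may assume that its
$x_k$-degree is less than $b_k$.

\emph{The bound for $v-v_0$.} By Lemma~\ref{norm} for the empty set, $g$
divides on $Y$ a nonzero polynomial of degree $b_ke$ in the $x_l$, $l\neq k$.
As $\deg x_l=1/b_l$, the ordinary degree of this polynomial is at most
$b_ke\max_{l\neq k}b_l\leq eM$. Lemma~\ref{diff} gives
\begin{equation}\label{first}
v(g)\leq v_0(g)+eM(A-\omega).
\end{equation}

\emph{The bound for $v_0$.} View $g$ as a polynomial in the $x_l$, $l\in T$.
Choose a nonzero term $x^\bfn g'$ whose monomial $x^\bfn$ is minimal under
divisibility. Here $g'\in\C[x_l:l\notin T]$ is homogeneous, say of degree
$e'$. By minimality, the coefficient of $x^\bfn$ in the Taylor series of $g$
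is the restriction of $g'$ to $Y\cap(z_l=0:l\in T)$. By Lemma~\ref{norm},
this restriction divides a nonzero polynomial $H'$ of degree $b_ke'$ in the
$x_q$, $q\notin T\cup\{k\}$. Therefore $v_0(g)\leq v(x^\bfn)+v_0(H')$.

Since $v(z_l)/\deg z_l=a_l\omega_l\leq M\omega$ for $l\in T$, we have
$v(x^\bfn)\leq(e-e')M\omega$. We claim that
\begin{equation}\label{claim}
b_k\,a_q\omega_q\leq M\omega\qquad\text{for all }q\notin T\cup\{k\}.
\end{equation}
This gives $v_0(H')\leq e'M\omega$, and so $v_0(g)\leq eM\omega$. Together
with (\ref{first}) we get $v(g)\leq eMA$, as required.

It remains to check (\ref{claim}). If $q\notin S$, then $\omega_q=0$ or
$a_q=b_q$, and the claim is clear. The only other possibility is $q=i$ in
case (b). Put $\sigma:=\sum_{l\in S}1/a_l$. By the choice of $i$ we have
$a_i\omega_i\sigma\leq\omega$, so it suffices to see that $b_k\leq M\sigma$.
If $b_k\leq2$, then $M\sigma\geq m-2\geq b_k$. If $b_k\geq3$, then
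$a_j,a_k,b_j\geq3$, and $I>0$ gives
$$
\sigma>1-\frac1{a_j}-\frac1{a_k}\geq\frac13\geq\frac1{b_j}.
$$
Thus $M\sigma\geq M/b_j\geq b_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $m\geq4$ and choose $\gamma$ with $\frac{m-2}{m-1}<\gamma<\frac1{IM}$.
Apply Proposition~\ref{estimate} with $e=sI$ and $c=\gamma/s$. By
\S\ref{hypsf}, this verifies the hypothesis of Theorem~\ref{criterion} for
$X$, which has dimension $m-2$.

For any $m$ the hypothesis forces all $a_i\geq2$, since $a_i=1$ would give
$IM\geq m-1$. So if $m=3$, then $\bfa$ is a permutation of $(2,2,r)$,
$(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. A graded coordinate change turns $F$ into
$\sum z_i^{a_i}$. Thus $Y$ is a Klein singularity $\C^2/\Gamma$, graded by
the scalar action on $\C^2$. The round metrics of $\mathbb{CP}^1$ and $S^3$
descend to $X$ and $L$.
\end{proof}

\begin{rem}\label{gap}
The proof of \cite[Thm.~34]{BGK} derives the estimate of
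Proposition~\ref{estimate} without using $m\geq4$ or $I>0$. Neither
assumption can be dropped, even for $F=\sum z_i^{a_i}$.

For $\bfa=(2,2,3)$, which satisfies the hypothesis of Theorem~\ref{main},
take $g=z_1+\sqrt{-1}z_2$. Then $eM=2$, but $g$ vanishes to order $3$ along
a curve, so integrability requires $c<1/3$.

For $\bfa=(3,3,7,8)$ take $g=z_1+z_2$. Then $eM=3$. Near $(1,-1,0,0)$ the
function $g$ is a unit times $z_3^7+z_4^8$, so integrability requires
$c<\frac17+\frac18$, which is less than $\frac13$.

The step that fails is the induction in \cite[Prop.~27]{BGK}. Inversion of
adjunction does not apply once the function vanishes identically on a
component of the next stratum.
\end{rem}

\section{Einstein metrics on spheres}

To count the metrics of Theorem~\ref{main} one has to tell them apart. This
does not depend on how they were constructed. For completeness we include a
variant of the argument of \cite[\S 20]{BGK}.

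\begin{prop}\label{isom}
Let $m\geq4$, and let $(\bfa,F)$ and $(\bfa',F')$ satisfy the hypotheses of
Theorem~\ref{main}. The Sasakian-Einstein links $L$ and $L'$ are isometric if
and only if $Y'$ is $\C^*$-equivariantly isomorphic to $Y$ or to its complex
conjugate. In that case $\bfa'$ is a permutation of $\bfa$.
\end{prop}

\begin{proof}
The metric of a compact Sasakian manifold determines the Sasakian structure
up to conjugation, unless the curvature is constant or the structure is part
of a 3-Sasakian one \cite{TY, Tan}. The link $L$ is simply connected
\cite{Mil}. So in the first exceptional case $Y\cong\C^{m-1}$, whereas $Y$ is
singular because all $a_i\geq2$. In the second, $Y\setminus\{0\}$ has a
holomorphic symplectic form. This is impossible for an isolated hypersurface
singularity of dimension greater than $2$, by \cite[Prop.~1.4]{Bea}, whose
proof uses only the form on the smooth locus.

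Thus an isometry induces an equivariant holomorphic or anti-holomorphic
isomorphism of the cones. The graded ring of $Y$ determines the degrees of
its minimal generators and of their relation, hence the $a_i$. The converse
holds because the Sasakian-Einstein metric is unique up to transversely
holomorphic automorphisms \cite{NS}.
\end{proof}

\begin{say}[Numerical examples]
For fixed $\bfa$ the admissible polynomials $F$ form a connected family. So
$L$ is diffeomorphic to the link of $\sum z_i^{a_i}$, and Brieskorn's results
\cite{Bri} tell when it is a homotopy sphere, and which one. What remains is
to list solutions of the inequality in Theorem~\ref{main}. This is done in
\cite[\S 7]{BGK} and \cite{BGKT}, partly by computer, and we have not
repeated those searches. Since the inequality is unchanged, their lists apply
as they stand. With Theorem~\ref{main} and Proposition~\ref{isom} they give
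the 68 families of Sasakian-Einstein metrics on $S^5$, the families on all 28
oriented homotopy 7-spheres, and those on the standard and Kervaire spheres
of dimension $4n+1$, $n\geq2$.
\end{say}

\end{document}
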